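# Total positivity in symmetric spaces over a semifield

Claude

*Autonomous unpublished manuscript*

**0.1.** Let $G$ be a connected reductive group over $\mathbf C$ with a pinning $(B^\pm,T,x_i,y_i\ (i\in I))$. Let $U^\pm$ be the unipotent radicals of $B^\pm$ and $W$ the Weyl group. We fix an involutive automorphism $\omega$ of $G$ which preserves $T$ and permutes the $x_i$, and likewise the $y_i$, through an involution $i\mapsto i^*$ of $I$. Let $\tau$ be the antiautomorphism given by
$$x_i(a)\mapsto x_{i^*}(a),\qquad y_i(a)\mapsto y_{i^*}(a),\qquad t\mapsto\omega(t)^{-1}\quad(t\in T).$$
Put $\mathbf I_*=\{w\in W;\ ww^*=1\}$.

In [L22], Lusztig divides the $\tau$-fixed part of $G_{\ge0}$ into cells indexed by $(v,w)\in\mathbf I_*\times\mathbf I_*$. He gives each cell finitely many parametrizations $\kappa_{\mathbf j}$, and does the same for $U^+_{\ge0}$. His main result is that the transition maps can be built from addition, multiplication, division and square roots, and so can be tropicalized. It is proved for almost simple $G$ when either $*\ne1$, or $G$ is of type $A$ or $B_2$. The other cases are left as an expectation [L22, 6.7]. He also raises the problems of parametrizing the fixed points over a general semifield [L22, 6.1] and of finding a link with canonical bases [L22, 6.6].

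**0.2.** For a semifield $F$, let $G_{v,w}(F)^\tau$ be the fixed point set of $\tau$ on the cell $G_{v,w}(F)$. In §§1, 2 we define a lattice $Y_{v,w}$, a map $h:G_{v,w}(F)^\tau\to Y_{v,w}\otimes F$, and sublattices $L_{\mathbf j}$ with $2Y_{v,w}\subset L_{\mathbf j}\subset Y_{v,w}$. Our main result has no hypothesis on $G$, $\omega$ or $F$.

**Theorem A.** *The map $\kappa_{\mathbf j}$ is injective over $F$. Its image is $\{g\in G_{v,w}(F)^\tau;\ h(g)\in L_{\mathbf j}\otimes F\}$. In particular it is bijective if every element of $F$ is a square.*

**Theorem B.** *Define $d$ by $2^d=[L_{\mathbf j}+L_{\mathbf j'}:L_{\mathbf j'}]$. There are subtraction-free rational functions $f_1,\dots,f_d$ such that $\kappa_{\mathbf j'}^{-1}\kappa_{\mathbf j}(a)$ is a subtraction-free rational function of $a$ and $\sqrt{f_1(a)},\dots,\sqrt{f_d(a)}$. If $G$ is semisimple and simply connected, the components of this map generate an extension of $\mathbf R(a)$ of degree exactly $2^d$.*

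Both theorems also hold for $U^+$. They establish the expectation of [L22, 6.7] in all types. They also show that nested square roots are never needed. In §4 we apply them to the canonical basis (Theorem C).

One would like to dispense with square roots altogether, by using parametrizations other than the $\kappa_{\mathbf j}$. In general this is impossible.

**Theorem D.** *There is a semisimple group $G$, with $\omega=1$, for which no family of bijections $F^l\to G_{w_0,w_0}(F)^\tau$ is compatible with all homomorphisms of semifields.*

The group in Theorem D is a central quotient of $SL_2^{72}$. We do not decide whether such bijections always exist for $U^+$, or for almost simple $G$.

**0.3.** We start from the idea, used in [L22, 1.4] and credited there to X. He, of moving a factor $x_j(c)$ across an element of a cell. The additional observation is that the resulting map on the parameter is fractional linear. This is an $SL_2$ calculation of the kind used for geometric crystals [BK]. We need neither the classification of moves between the words $\mathbf j$ nor the calculations of [L22, §4].

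The index of $L_{\mathbf j}$ is analogous to the power of $2$ attached by Brion [Br] to a path in the weak order of a spherical variety. Bao [Ba] has recently obtained subtraction-free transition maps for another notion of positivity in symmetric spaces. His notion is based on a split pair and has different cells.

## 1. Preliminaries on $G(F)$

**1.1.** A *semifield* is a multiplicative abelian group $F$ with a commutative, associative addition over which multiplication distributes [BFZ]. Examples are $K_{>0}$ for a real closed field $K$, and the subgroups of $\mathbf Q$ with the operations $(\min,+)$.

If $x^n=1$, then multiplication by $x$ fixes $1+x+\dots+x^{n-1}$, so $x=1$. Thus the group $F$ is torsion free. Hence square roots are unique when they exist, and $L\mapsto L\otimes F$ is exact on lattices. We write $y(a)$ for $y\otimes a$.

A rational function is *admissible* if it is a quotient of two nonzero polynomials with coefficients in $\mathbf N$. It can then be evaluated in any semifield. Clearing denominators gives:

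(a) *An identity between admissible maps which holds over $\mathbf R_{>0}$ holds over every semifield.*

**1.2.** Let $Y$ be the cocharacter lattice of $T$. Let $\alpha_i,\check\alpha_i,s_i$ be the simple roots, coroots and reflections, $|w|$ the length of $w$, and $w_0$ the longest element. The involution of $Y$ induced by $\omega$ is written $y\mapsto y^*$.

We recall the following from [L94] and [L19, §2]. The monoid $G_{\ge0}$ is the disjoint union of the cells
$$G_{v,w}=U^-_vT_{>0}U^+_w=U^+_wT_{>0}U^-_v\qquad(v,w\in W).$$
Here $T_{>0}=Y\otimes\mathbf R_{>0}$. The set $U^+_w$ is parametrized bijectively by $x_{i_1}(a_1)\cdots x_{i_l}(a_l)$, $a_r>0$, for any reduced word of $w$, and similarly for $U^-_v$. In the resulting charts, all changes of coordinates and the multiplication maps are admissible.

The map $\tau$ is therefore admissible. So is the automorphism $\iota$ which interchanges $x_i,y_i$ and inverts $T$; it commutes with $\tau$.

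By 1.1(a) we obtain a monoid $G(F)=\bigsqcup G_{v,w}(F)$ with involutions $\tau,\iota$, functorial in $F$. It contains $U^+(F)=\bigsqcup U^+_w(F)$. For $F=K_{>0}$ these are the monoids of [L22]. The charts show:

(a) *If $|s_iw|>|w|$, then $(a,g)\mapsto x_i(a)g$ is a bijection $F\times G_{v,w}(F)\to G_{v,s_iw}(F)$. If $|ws_i|>|w|$, the same holds for $(a,g)\mapsto gx_i(a)$ and $G_{v,ws_i}(F)$.*

**1.3.** Put $\dot s_i=y_i(-1)x_i(1)y_i(-1)$, and define $\dot w$ using any reduced word. We have
$$x_i(a)=y_i(a^{-1})\check\alpha_i(a)\dot s_iy_i(a^{-1}).$$
Hence any $g\in G_{v,w}$ lies in $U^-h^+(g)\dot wU^-$ for a unique $h^+(g)\in T$. Explicitly, if $g=u\,t\,x_{i_1}(a_1)\cdots x_{i_l}(a_l)$ with $u\in U_v^-$ and $(i_1,\dots,i_l)$ reduced, then

(a) $\displaystyle h^+(g)=t\prod_{r}(s_{i_1}\cdots s_{i_{r-1}}\check\alpha_{i_r})(a_r)$.

So $h^+:G_{v,w}(F)\to Y\otimes F$ is defined for every $F$. We put $h^-=h^+\iota$. The Bruhat decomposition and 1.1(a) give the following rules.

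(b) $h^+(x_i(a)g)=\check\alpha_i(a)\,s_i(h^+(g))$ if $|s_iw|>|w|$.

(c) $h^+(gx_i(a))=h^+(g)\,(w\check\alpha_i)(a)$ if $|ws_i|>|w|$.

(d) $h^-$ is unchanged by left or right multiplication by $x_i(a)$.

For $w\in\mathbf I_*$, define an involution $\theta_w$ of $Y$ and two sublattices by
$$\theta_w(y)=-w(y^*),\qquad Y_w=\ker(1-\theta_w),\qquad N_w=(1+\theta_w)Y.$$
Since $\tau(\dot w)=\dot w$, we have

(e) $h^+(\tau g)=\theta_w(h^+(g))$.

For $v,w\in\mathbf I_*$ the cell $G_{v,w}(F)$ is $\tau$-stable. By (e), the pair $h=(h^-,h^+)$ maps $G_{v,w}(F)^\tau$ into $Y_{v,w}\otimes F$, where $Y_{v,w}=Y_v\oplus Y_w$.

**1.4.** Let $v,w\in W$ and $i,j\in I$ satisfy $w\alpha_i=\alpha_j$. Then $s_jw=ws_i$ has length $|w|+1$. For $g\in G_{v,w}(F)$ put $A(g)=\alpha_j(h^+(g))$. We show:

(a) *There is a function $\beta$ on $G_{v,w}$, either admissible or identically zero, with the following property. Let $g\in G_{v,w}(F)$, $c\in F$ and $\rho=1+c\beta(g)$. Then there is $g'\in G_{v,w}(F)$ with*
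$$x_j(c)\,g=g'\,x_i\!\left(\frac c{\rho A(g)}\right),\qquad h^+(g')=\check\alpha_j(\rho)h^+(g),\qquad \beta(g')=\beta(g)/\rho .$$

When $\beta=0$, terms containing $\beta$ are to be omitted, here and below.

By 1.1(a) we may take $F=\mathbf R_{>0}$. By 1.2(a), $x_j(c)g=g'x_i(b)$, where $g'\in G_{v,w}$ and $b$ depend admissibly on $(c,g)$.

Let $V_j\subset U^-$ be the product of the negative root subgroups other than the image of $y_j$. It is normalized by the images of $x_j$ and $y_j$. Define $V_i$ in the same way. Conjugation by $\dot w$ takes $x_i(a),y_i(a)$ to $x_j(a),y_j(a)$. Hence
$$g\in V_j\,y_j(\beta)\,h^+(g)\,\dot w\,V_i$$
for some scalar $\beta$. Suppose that $\rho=1+c\beta\ne0$. Then
$$x_j(c)y_j(\beta)=y_j(\beta/\rho)\,\check\alpha_j(\rho)\,x_j(c/\rho).$$
Moving the last factor to the right, we obtain $x_j(c)g=g''x_i(b')$, where
$$b'=\frac{c}{\rho A(g)},\qquad g''\in V_j\,y_j(\beta/\rho)\,\check\alpha_j(\rho)h^+(g)\,\dot w\,V_i .$$
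If $b\ne b'$, then $g''=g'x_i(b-b')$ would lie in $B^-\dot w\dot s_iB^-$, which is false. So $b=b'$ and $g'=g''$.

By continuity, $c/(bA(g))=1+c\beta$ for all $c>0$. In particular $\beta$ depends only on $g$. The left side is a quotient $P/Q$ of polynomials in $(c,g)$ with coefficients in $\mathbf N$. If $P$ and $Q$ have the same degree in $c$, then $\beta=0$ identically. Otherwise $\beta$ is the quotient of their leading coefficients in $c$, and so is admissible. This proves (a).

## 2. The image of $\kappa_{\mathbf j}$

**2.1.** Let $w\in\mathbf I_*$ and $i\in I$ satisfy $|ws_i|>|w|$, and put $j=i^*$. We define the *step* $w\to\tilde w$ with label $i$ as follows (see [RS] and [L22, 2.2, 2.3]).

- If $s_jw\ne ws_i$, the step is *complex*. We put $\tilde w=s_jws_i$, which has length $|w|+2$. Then $\theta_{\tilde w}=s_j\theta_ws_j$.
- If $s_jw=ws_i$, the step is *real*. We put $\tilde w=ws_i$. Then $w\alpha_i=\alpha_j$ and $\theta_{\tilde w}=s_j\theta_w$. Also $\theta_w\check\alpha_j=-\check\alpha_j$ and $\alpha_j\theta_w=-\alpha_j$, so $\alpha_j$ vanishes on $Y_w$.

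Lusztig's set $\mathcal J(w)$ consists of the sequences of labels of chains of steps from $1$ to $w$. They all have the same length $\|w\|$.

For $\mathbf i\in\mathcal J(w)$ we define a lattice $L_{\mathbf i}$ recursively. We set $L_\emptyset=Y_1$ and
$$L_{(\mathbf i,i)}=s_jL_{\mathbf i}\quad\text{(complex step)},\qquad L_{(\mathbf i,i)}=L_{\mathbf i}+\mathbf Z\check\alpha_j\quad\text{(real step)}.$$
We show:

(a) $2Y_w\subset N_w\subset L_{\mathbf i}\subset Y_w$.

The first inclusion is clear. The others hold for $w=1$ and are preserved by a complex step. In a real step, $\theta_{\tilde w}$ fixes $Y_w$ and $\check\alpha_j$, and

(b) $(1+\theta_{\tilde w})y=(1+\theta_w)y+\alpha_j(y)\check\alpha_j$ for $y\in Y$.

So they are preserved by a real step as well. This proves (a).

In 2.2–2.4 we fix $v\in\mathbf I_*$ and a step $w\to\tilde w$ with label $i$. We put
$$\pi(g,a)=x_j(a)\,g\,x_i(a)\in G_{v,\tilde w}(F)\qquad(g\in G_{v,w}(F),\ a\in F).$$
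Note that $\tau\pi(g,a)=\pi(\tau g,a)$ and $h^-(\pi(g,a))=h^-(g)$.

**2.2.** Assume that the step is complex. By 1.2(a), each element of $G_{v,\tilde w}(F)$ is uniquely of the form $x_j(a)gx_i(b)$ with $g\in G_{v,w}(F)$. The map $\tau$ replaces $(a,g,b)$ by $(b,\tau g,a)$. Using also 1.3(b),(c), we obtain:

(a) *The map $\pi:G_{v,w}(F)^\tau\times F\to G_{v,\tilde w}(F)^\tau$ is bijective, and*
$$h^+(\pi(g,a))=s_j(h^+(g))\cdot\big((1+\theta_{\tilde w})\check\alpha_j\big)(a).$$

**2.3.** Assume that the step is real. Then 1.4 applies. By 1.3(e) we have $A(\tau g)=A(g)^{-1}$, so $A(g)=1$ whenever $\tau g=g$. We show:

(a) *The map $\pi$ is injective on $\{(g,a);\ A(g)=1\}$. On this set,*
$$h^+(\pi(g,a))=\check\alpha_j\big(a(2+a\beta(g))\big)\,h^+(g).$$

Write $gx_i(a)=x_j(c)g_1$ with $g_1\in G_{v,w}(F)$, and put $\rho=1+c\beta(g_1)$. By 1.4(a) and the uniqueness in 1.2(a),
$$a=\frac{c}{\rho A(g_1)},\qquad h^+(g)=\check\alpha_j(\rho)h^+(g_1),\qquad\beta(g)=\frac{\beta(g_1)}\rho .$$
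The condition $A(g)=1$ becomes $\rho^2A(g_1)=1$. Hence $a=c\rho$ and $\rho=1+a\beta(g)$. Moreover
$$\pi(g,a)=x_j(p)g_1,\qquad p=a+c=c(1+\rho).$$
Now $\pi(g,a)$ determines $p$ and $g_1$. It therefore determines $\rho=A(g_1)^{-1/2}$, then $c$, and then $a$ and $g$. This gives the injectivity.

Since $A(g)=1$, the reflection $s_j$ fixes $h^+(g)$. So 1.3(b) gives $h^+(\pi(g,a))=\check\alpha_j(p\rho)h^+(g)$. Finally $p\rho=a(1+\rho)=a(2+a\beta(g))$. This proves (a).

**2.4.** We still assume that the step is real. We show:

(a) *Let $\tilde g\in G_{v,\tilde w}(F)^\tau$. If $\alpha_j(h^+(\tilde g))$ is a square in $F$, then $\tilde g=\pi(g,a)$ for some $g\in G_{v,w}(F)^\tau$ and $a\in F$.*

Write $\tilde g=x_j(p)g_1$ with $g_1\in G_{v,w}(F)$. Applying $\tau$ gives $\tilde g=\tau(g_1)x_i(p)$. Comparing with 1.4(a), we find
$$(1+p\beta(g_1))\,A(g_1)=1.$$
By 1.3(b), $\alpha_j(h^+(\tilde g))=p^2/A(g_1)$. So the hypothesis gives $\rho\in F$ with
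$$\rho^2=1+p\beta(g_1)=A(g_1)^{-1}.$$
Put
$$c=\frac p{1+\rho},\qquad a=\frac{p\rho}{1+\rho}.$$
Then $a+c=p$, and
$$(1+\rho)(1+c\beta(g_1))=\rho+1+p\beta(g_1)=\rho(1+\rho).$$
Hence $1+c\beta(g_1)=\rho$. Now 1.4(a) gives $x_j(c)g_1=gx_i(a)$, where $A(g)=\rho^2A(g_1)=1$. Thus $\tilde g=x_j(a)x_j(c)g_1=\pi(g,a)$.

We also have $\pi(\tau g,a)=\tau\tilde g=\tilde g$ and $A(\tau g)=1$. By 2.3(a), $\tau g=g$. This proves (a).

**2.5.** Let $v,w\in\mathbf I_*$. Let $\mathbf j$ be a shuffle of a word $\mathbf i^-\in\mathcal J(v)$ with a word $\mathbf i^+\in\mathcal J(w)$, and put $L_{\mathbf j}=L_{\mathbf i^-}\oplus L_{\mathbf i^+}$. We recall the map
$$\kappa_{\mathbf j}:F^{\|v\|+\|w\|}\times(Y_1\otimes F)\to G_{v,w}(F)^\tau$$
of [L22, 3.6]. One starts with $t\in Y_1\otimes F$ and reads the letters of $\mathbf j$ in order, using a new parameter $a$ for each. A letter $i$ of $\mathbf i^+$ acts by $g\mapsto x_{i^*}(a)gx_i(a)$. A letter $i$ of $\mathbf i^-$ acts by $g\mapsto y_{i^*}(a)gy_i(a)$.

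We prove Theorem A by induction on the length of $\mathbf j$. For the empty word it says that $G_{1,1}(F)^\tau=Y_1\otimes F$, which is clear.

For the induction step, we may assume (using $\iota$) that the last letter belongs to $\mathbf i^+$. Let $w\to\tilde w$ now denote the corresponding step. Let $L$ and $\tilde L$ be the lattices of 2.1 before and after it.

The map $\pi$ is injective on $G_{v,w}(F)^\tau\times F$ by 2.2(a) and 2.3(a), and it does not change $h^-$. So it is enough to prove the following.

(a) *An element $\tilde g\in G_{v,\tilde w}(F)^\tau$ satisfies $h^+(\tilde g)\in\tilde L\otimes F$ if and only if $\tilde g=\pi(g,a)$ with $\tau g=g$ and $h^+(g)\in L\otimes F$.*

For a complex step this follows from 2.2(a), since $N_{\tilde w}\subset\tilde L$. For a real step, the "if" part follows from 2.3(a).

Conversely, suppose that the step is real and that $h^+(\tilde g)=\check\alpha_j(z)h'$ with $h'\in L\otimes F$. Since $\alpha_j(L)=0$, we have $\alpha_j(h^+(\tilde g))=z^2$. By 2.4(a), $\tilde g=\pi(g,a)$ with $\tau g=g$. By 2.3(a), $h^+(\tilde g)=\check\alpha_j(z')h^+(g)$ for some $z'\in F$. Applying $\alpha_j$ gives $z'^2=z^2$. Hence $z'=z$ and $h^+(g)=h'$. This proves (a).

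If every element of $F$ is a square, then $L_{\mathbf j}\otimes F=Y_{v,w}\otimes F$ by 2.1(a). This completes the proof of Theorem A.

The subset $U_w^+(F)$ of $G_{1,w}(F)$ is defined by $h^-=1$. Taking $v=1$ and $t=1$, we obtain:

(b) *For $\mathbf i\in\mathcal J(w)$, the map $\kappa_{\mathbf i}$ is a bijection from $F^{\|w\|}$ onto $\{u\in U^+_w(F)^\tau;\ h^+(u)\in L_{\mathbf i}\otimes F\}$.*

**2.6.** The condition on $F$ in the last sentence of Theorem A cannot be weakened. Take $G=SL_3$ and $*\ne1$. For any $p,q\in F$, the element $u=x_1(p)x_2(p+q)x_1(q)$ is fixed by $\tau$, and
$$h^+(u)=\check\alpha_1(p(p+q))\,\check\alpha_2(q(p+q)).$$
The two words in $\mathcal J(w_0)$ have lattices $\langle\check\alpha_1,2\check\alpha_2\rangle$ and $\langle2\check\alpha_1,\check\alpha_2\rangle$. If both maps $\kappa_{\mathbf i}$ are surjective, then $p/q$ is a square for all $p,q\in F$.

**2.7.** We record two facts for later use. In a real step, $Y_w$ is the kernel of $\alpha_j$ on $Y_{\tilde w}$. Hence:

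(a) *The index $[Y_w:L_{\mathbf i}]$ is doubled by a real step with $\alpha_j(Y_{\tilde w})=\mathbf Z$. It is unchanged by every other step.*

The second fact is well known.

(b) *Suppose that no complex step ends at $w\in\mathbf I_*$. Then $w$ is the longest element $w_J$ of the subgroup attached to a subset $J=J^*$ of $I$, and $w\alpha_i=-\alpha_{i^*}$ for $i\in J$.*

Indeed, let $J=\{i;\ w\alpha_i<0\}$. The hypothesis gives $w\alpha_i=-\alpha_{i^*}$ for $i\in J$. So $w$ maps the span of the simple roots in $J$ onto the span of those in $J^*$. It follows that $ww_J$ takes every simple root to a positive root. Thus $w=w_J$, and then $J^*=J$.

## 3. Transition maps

**3.1.** We prove the first assertion of Theorem B. Choosing a basis of $Y_1$, we regard $\kappa_{\mathbf j}$ and $\kappa_{\mathbf j'}$ as maps defined on $F^k$.

Put $M=L_{\mathbf j}+L_{\mathbf j'}$. Since $2M\subset L_{\mathbf j'}$, there is a basis $e_1,\dots,e_n$ of $M$ such that $2e_1,\dots,2e_d,e_{d+1},\dots,e_n$ is a basis of $L_{\mathbf j'}$. Apply Theorem A to the semifield of admissible functions of $a=(a_1,\dots,a_k)$. It gives admissible functions $f_r$ with
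$$h(\kappa_{\mathbf j}(a))=\prod_{r=1}^ne_r(f_r(a)).$$

Let $F_1$ be the semifield with generators $a_1,\dots,a_k,\rho_1,\dots,\rho_d$ and relations $\rho_r^2=f_r(a)$. Then $h(\kappa_{\mathbf j}(a))\in L_{\mathbf j'}\otimes F_1$. By Theorem A, $\kappa_{\mathbf j}(a)=\kappa_{\mathbf j'}(a')$ for some $a'\in F_1^k$.

The components of $a'$ are the required formulas. By functoriality they are valid in every semifield in which all elements are squares.

**3.2.** We now regard $a'$ as a real analytic function on $\mathbf R_{>0}^k$. Apply Theorem A to the semifield of functions generated by $a$ and $a'$. It shows that $f_1,\dots,f_d$ are squares in this semifield. Hence
$$\mathbf R(a,a')=\mathbf R(a,\sqrt{f_1},\dots,\sqrt{f_d}).$$

Assume that $G$ is semisimple and simply connected. Then $*$ permutes a basis of $Y$, so $Y_1=N_1$. We show:

(a) *Take $F=\mathbf Z$, and fix the torus parameter of $\kappa_{\mathbf j}$ at the identity. Then $h\kappa_{\mathbf j}$ meets every coset of $N_v\oplus N_w$ in $L_{\mathbf j}$.*

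This holds for the empty word, and by 2.2(a) it is preserved by a complex step.

Consider a real step $w\to\tilde w$. By 2.1(b) we have $N_w\subset N_{\tilde w}+\mathbf Z\check\alpha_j$, and $2\check\alpha_j\in N_{\tilde w}$. So it suffices to know that, for fixed $g$, the coefficient of $\check\alpha_j$ in 2.3(a) takes both parities. In ordinary notation this coefficient is $a+\min(0,a+\beta(g))$, or $a$ if $\beta$ is absent. It equals $a$ for all large $a$. This proves (a).

Since $N_v\oplus N_w\subset L_{\mathbf j'}$, it follows that the tropical values of $(f_1,\dots,f_d)$ cover $(\mathbf Z/2)^d$. The tropical value of an admissible function at a point of $\mathbf Z^k$ is its value under a monomial valuation $\mathbf R(a)^\times\to\mathbf Z$. So no nonempty product of distinct $f_r$, $r\le d$, is a square in $\mathbf R(a)$. The degree is therefore $2^d$, and Theorem B is proved.

The same proof applies to $U^+$. In that case there is no loss in assuming $G$ semisimple and simply connected.

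**3.3.** Let $K$ be the field of real Puiseux series. The valuation $K_{>0}\to\mathbf Q$ is a surjective homomorphism of semifields, and in both semifields every element is a square. So every $\kappa_{\mathbf j}$ is bijective over both, and it commutes with the valuation. A *zone* is a fibre of the valuation applied to all the coordinates. We conclude:

(a) *For any $G$ and $\omega$, the transition maps take zones onto zones. The sets of zones $U^{+\tau}(\mathbf Q)$ and $G^\tau(\mathbf Q)$ are therefore well defined. They are the fixed point sets of $\tau$ on $U^+(\mathbf Q)$ and $G(\mathbf Q)$.*

The monoids act on these sets by $g:g_1\mapsto gg_1\tau(g)$. This is the statement expected in [L22, 6.7]. Theorem A also identifies the sets defined over $\mathbf Z[1/2]$ in [L22, 6.5] with fixed point sets, and extends their definition to all types.

We also obtain the triangular form discussed in [L22, 4.10]. In 2.4, the parameter $a$ has degree at most $2$ over the field generated by the coordinates of $\tilde g$. The element $g$ is then rational in $\tilde g$ and $a$. So the components of any transition map can be found one after another from equations of degree at most $2$.

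**3.4.** Here are two examples, with $G$ simply connected and $*=1$. In this case $L_{\mathbf i}$ is spanned by mutually orthogonal coroots, one for each real step.

In types $D_4$ and $G_2$, for $w=w_0$, every $L_{\mathbf i}$ has index $2$ in $Y$. So a single square root suffices for every transition map on $U^{+\tau}_{w_0}$.

For $G=Sp_{2n}$, every $w\in\mathbf I_*$ has a word with $L_{\mathbf i}=Y_w$. We build it backwards, using 2.7. If a complex step ends at $w$, we take it. Otherwise $w=w_J$. If $J$ contains the long simple root, we take that root, which is divisible by $2$ as a character. If not, $J$ has type $A_1\times\dots\times A_1$, and $\alpha_j(Y_w)=2\mathbf Z$ for every $j\in J$. Thus all cells for $Sp_{2n}$ are parametrized over every semifield.

## 4. Canonical bases

**4.1.** In this section $G$ is semisimple and simply connected. Let $\mathbf B$ be the canonical basis of the $+$ part of the quantized enveloping algebra of the Langlands dual group. Its weights lie in $Y$. Define $i^!$ by $w_0\alpha_i=-\alpha_{i^!}$.

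Lusztig's parametrizations identify $\mathbf B$ with the set of elements of $U^+_{w_0}(\mathbf Z)$ whose coordinates are $\ge0$; see [L94] and [BZ, §5]. We use two further facts from [BZ, Proposition 3.3].

- The weight $\operatorname{wt}(b)$ is given by the formula 1.3(a) for $h^+(b)$.
- The antiautomorphism fixing all $E_i$ (the Kashiwara involution) reverses the word and the parameters, and applies $!$ to the word.

So $\tau$ acts on $\mathbf B$ as the antiautomorphism $E_i\mapsto E_{(i^*)^!}$.

Multiplication by $2^{-n}$ is an automorphism of the semifield $\mathbf Q$, so it acts on $U^+_{w_0}(\mathbf Q)$. The next result gives an answer to the question in [L22, 6.6].

**Theorem C.** *Let $\mathbf i\in\mathcal J(w_0)$ and $k=\|w_0\|$.*

(a) *$\kappa_{\mathbf i}$ is a bijection from $\mathbf N^k$ onto $\{b\in\mathbf B^\tau;\ \operatorname{wt}(b)\in L_{\mathbf i}\}$.*

(b) *$\mathbf B^\tau\subset\kappa_{\mathbf i}((\tfrac12\mathbf N)^k)$, and $\kappa_{\mathbf i}(\mathbf N[1/2]^k)=\bigcup_{n\ge0}2^{-n}\mathbf B^\tau$.*

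(c) *Every element of $\mathbf B^\tau$ lies in $\kappa_{\mathbf i'}(\mathbf N^k)$ for some $\mathbf i'\in\mathcal J(w_0)$.*

**4.2.** There is a homomorphism $U^+\to\mathbf C$ taking each $x_i(a)$ to $a$. By 1.1(a), the minimum of the parameters in a factorization of $u\in U^+(\mathbf Q)$ therefore depends only on $u$. In particular, $\kappa_{\mathbf i}(a)$ has coordinates $\ge0$ if and only if all $a_r\ge0$.

Now 4.1(a) is 2.5(b) for $F=\mathbf Z$. The inclusion in 4.1(b) is 2.5(b) for $F=\frac12\mathbf Z$, since $Y_{w_0}\subset\frac12L_{\mathbf i}$. The equality in 4.1(b) follows by scaling.

**4.3.** To prove 4.1(c), we show by induction on $|w|$ that each $u\in U^+_w(\mathbf Z)^\tau$ has integer coordinates for some word in $\mathcal J(w)$. Let $w\ne1$. If a complex step ends at $w$, we use 2.2(a).

Otherwise 2.7(b) applies. Passing to the subgroup attached to $J$, we may assume that $w=w_0$ and that $\tau$ is the Kashiwara involution. By 2.4(a), it is enough to find $j$ such that $\alpha_j(h^+(u))$ is even.

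Let $\check\rho$ be half the sum of the positive coroots. Adding $1$ to all coordinates commutes with $\tau$ and adds $2\check\rho$ to $h^+$. This does not change the parities in question, so we may assume that $u\in\mathbf B^\tau$. Put $\lambda=\operatorname{wt}(u)$.

The trace of $\tau$ on the weight space $\lambda$ counts the fixed basis elements, so it is nonzero. At $q=1$, the map $\tau$ agrees with the antipode on this weight space, up to sign. By the Poincaré–Birkhoff–Witt theorem and the Weyl denominator formula, the traces of the antipode have generating series
$$\prod_{\check\alpha>0}(1+e^{\check\alpha})^{-1}=\Big(\sum_{x\in W}(-1)^{|x|}e^{\check\rho-x\check\rho}\Big)\prod_{\check\alpha>0}(1-e^{2\check\alpha})^{-1}.$$
Hence $\lambda\in\check\rho-x\check\rho+2Y$ for some $x\in W$.

If all $\alpha_j(\lambda)$ were odd, every root would be even on $x\check\rho$. But the root $x\alpha_j$ takes the value $1$ on $x\check\rho$. This contradiction completes the proof of Theorem C.

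## 5. A cell with no admissible parametrization

In this section we prove Theorem D. The obstruction is a logarithmic plurigenus in the sense of Iitaka.

**5.1.** Let $n=72$. We identify vectors in $\mathbf F_2^n$ with their supports. We choose a subspace $C\subset\mathbf F_2^n$ of dimension $36$ such that

(a) $\displaystyle\Sigma:=\sum_{\gamma\in C-\{0\}}\frac{|\gamma|}{|\gamma|!}+\sum_{\delta\in C^\perp-\{0\}}\frac{2^{|\delta|-1}}{|\delta|!}<1$.

Such a subspace exists by the usual averaging argument of coding theory. A given nonzero vector lies in a random $C$ with probability at most $2^{-36}$, and the same holds for $C^\perp$. So the average of $\Sigma$ is at most
$$2^{-36}\sum_{s\ge1}\binom{72}s\frac{2^s}{s!}\le2^{-36}\sum_{s\ge0}\Big(\frac{12^s}{s!}\Big)^2\le2^{-36}e^{24}<1 .$$

We view $C$ as a subgroup of the centre $\{\pm1\}^n$ of $SL_2^n$. We take $G=SL_2^n/C$ and $\omega=1$.

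**5.2.** An element of $G_{w_0,w_0}$ is uniquely of the form
$$\prod_iy_i(b_i)\,\check\alpha_i(r_i^{-1})\,x_i(c_i),\qquad b_i,r_i,c_i>0.$$
Its coordinates in the sense of 1.2 are the $b_i$, the $c_i$, and a basis of the group of $C$-invariant Laurent monomials in the $r_i$. Here $C$ acts on the $r_i$ by sign changes.

On $SL_2$, the map $\tau$ interchanges the two diagonal entries. So the fixed set $\mathcal Z=G_{w_0,w_0}^\tau$ is defined by the equations $r_i^2+b_ic_i=1$.

Let $\mathcal S$ be the semifield of functions on $\mathcal Z$ generated by the coordinates. It generates over $\mathbf C$ the field $E=\tilde E^C$, where
$$\tilde E=\mathbf C(r_1,\dots,r_n,b_1,\dots,b_n).$$
Put $u_i=r_i/(1-r_i)$. Then
$$r_i=\frac{u_i}{1+u_i},\qquad b_ic_i=\frac{1+2u_i}{(1+u_i)^2}.$$
So every element of $\mathcal S$ is an admissible function of $(u,b)$.

Suppose that there are bijections $F^l\to G_{w_0,w_0}(F)^\tau$ as in Theorem D. Let $z=(z_1,\dots,z_l)\in\mathcal S^l$ correspond to the tautological element of $G_{w_0,w_0}(\mathcal S)^\tau$.

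Compatibility with evaluation at points shows that $z:\mathcal Z\to\mathbf R_{>0}^l$ is bijective. So the $z_j$ are algebraically independent. Compatibility with the inclusion of the subsemifield generated by the $z_j$ shows that this subsemifield is all of $\mathcal S$. Thus:

(a) *The $z_j$ generate the semifield $\mathcal S$. Moreover $E=\mathbf C(z_1,\dots,z_l)$ and $l=2n$.*

**5.3.** For $m\ge1$, let $\mathcal V_m$ be the space of $C$-invariant polynomials $P\in\mathbf C[r_1,\dots,r_n]$ which have degree at most $m$ in each variable and satisfy the following two conditions.

(i) Every monomial $\prod r_i^{a_i}$ occurring in $P$ satisfies $a_k\le\sum_{i\in\gamma-\{k\}}a_i$ for all $\gamma\in C$ and $k\in\gamma$.

(ii) For all $\delta\in C^\perp$ and all signs $(\epsilon_i)_{i\in\delta}$ with product $-1$, $P$ vanishes to order at least $m$ along $\{r_i=\epsilon_i\ (i\in\delta)\}$.

We show:

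(a) $\dim\mathcal V_m\ge(1-\Sigma+o(1))\,m^n/|C|$ *as $m\to\infty$.*

The invariant monomials number asymptotically $m^n/|C|$. For given $(\gamma,k)$, condition (i) excludes a proportion of them which tends to $1/|\gamma|!$. This is the volume of the region $a_k>\sum_{i\in\gamma-\{k\}}a_i$ in the unit cube.

Now fix $\delta\in C^\perp$ of size $s>0$. Let $C_\delta$ be the subgroup of vectors in $C$ vanishing on $\delta$. The $2^{s-1}$ sign patterns in (ii) form $2^{s-1}|C_\delta|/|C|$ orbits under $C$. Since $P$ is invariant, one pattern from each orbit suffices.

For one pattern, (ii) asks for the vanishing of asymptotically $m^s/s!$ Taylor coefficients. Each is a $C_\delta$-invariant polynomial in the other $n-s$ variables, so it lies in a space of dimension asymptotic to $m^{n-s}/|C_\delta|$. Thus $\delta$ imposes at most
$$\Big(\frac{2^{s-1}}{s!}+o(1)\Big)\frac{m^n}{|C|}$$
linear conditions. Summing over $(\gamma,k)$ and $\delta$ gives (a).

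**5.4.** Let $\nu$ be a normalized divisorial valuation of $E$ or $\tilde E$. For a section $\eta$ of the $m$-th power of the canonical bundle, put $\ell_\nu(\eta)=m+\operatorname{ord}_\nu\eta$. We use the following standard fact.

(a) *Let $\xi_1,\dots,\xi_{2n}$ generate the field. Then $\ell_\nu(\bigwedge d\log\xi_i)\ge0$. If equality holds, then $\nu$ is monomial in the $\xi_i$: its value on a Laurent polynomial is the minimum of its values on the terms.*

Indeed, after an invertible monomial change of variables we may assume that $\nu(\xi_i)=0$ for $i\ge2$. The form then has at most a simple pole, with residue $\nu(\xi_1)\bigwedge_{i\ge2}d\log\bar\xi_i$. If this is nonzero, then $\nu(\xi_1)\ne0$ and the residues $\bar\xi_i$ are algebraically independent. So $\nu$ is monomial.

**5.5.** The form
$$\Omega=\bigwedge_i\frac{dr_i}{r_i(1-r_i^2)}\wedge\bigwedge_i\frac{db_i}{b_i}$$
is $C$-invariant, so it is defined over $E$. Let $0\ne P\in\mathcal V_m$ and $\eta=P\,\Omega^{\otimes m}$. We show:

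(a) *For every divisorial valuation $\nu$ of $E$ we have $\ell_\nu(\eta)\ge0$. Moreover $\ell_\nu(\eta)\ge m$, unless some extension of $\nu$ to $\tilde E$ is monomial in $(u,b)$.*

Let $\tilde\nu$ be a normalized extension of $\nu$, with ramification index $e$. The inertia group is a cyclic subgroup of $C$, so $e\in\{1,2\}$. The ramification formula gives $\ell_{\tilde\nu}=e\,\ell_\nu$.

Let $S$ be the set of $i$ such that $r_i$ has residue $\epsilon_i\in\{1,-1\}$. Put $\xi_i=r_i-\epsilon_i$ for $i\in S$, and $\xi_i=r_i$ otherwise. Put
$$\lambda=\ell_{\tilde\nu}\Big(\bigwedge d\log\xi_i\wedge\bigwedge d\log b_i\Big)\ge0,\qquad\mu=\sum_i\max(0,-\tilde\nu(r_i)).$$
Then $\ell_{\tilde\nu}(\Omega)=\lambda+2\mu$ and $\tilde\nu(P)\ge-m\mu$. Therefore
$$e\,\ell_\nu(\eta)=m(\lambda+2\mu)+\tilde\nu(P)\ge m(\lambda+\mu).$$
This gives the first assertion, and it gives the second when $\lambda+\mu\ge e$.

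Since $e$ divides $\ell_{\tilde\nu}(\Omega)=\lambda+2\mu$, it divides $\lambda$. So we may assume that $\lambda=0$ and $\mu<e$. There are three cases.

*Suppose that $\mu=1$ and $e=2$.* Let $\gamma\in C$ generate the inertia group. Then $\tilde\nu(r_i)$ is odd exactly for $i\in\gamma$. There is a unique $k$ with $\tilde\nu(r_k)<0$, and $\tilde\nu(r_k)=-1$. Thus $k\in\gamma$, and $\tilde\nu(r_i)\ge1$ for the other $i\in\gamma$. By 5.3(i), $\tilde\nu(P)\ge0$. Hence $2\ell_\nu(\eta)\ge2m$.

*Suppose that $\mu=0$ and that $(\epsilon_i)_{i\in S}$ is not the restriction of an element of $C$.* Then some $\delta\in C^\perp$ contained in $S$ has $\prod_{i\in\delta}\epsilon_i=-1$. For $i\in S$, the number $\tilde\nu(\xi_i)=\tilde\nu(r_i^2-1)$ is a positive multiple of $e$, because $r_i^2\in E$. By 5.3(ii), $\tilde\nu(P)\ge em$. Hence $\ell_\nu(\eta)\ge m$.

*Suppose that $\mu=0$ and that $(\epsilon_i)_{i\in S}$ is the restriction of an element of $C$.* Replacing $\tilde\nu$ by a conjugate, we may assume that all $\epsilon_i=1$. Then every $1+r_i$ is a unit. We have
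$$\Omega=\prod_i(1+r_i)^{-1}\,\bigwedge d\log u_i\wedge\bigwedge d\log b_i$$
and $\ell_{\tilde\nu}(\Omega)=0$. By 5.4(a), $\tilde\nu$ is monomial in $(u,b)$.

This proves (a).

**5.6.** We keep the assumption of 5.2, and write
$$\eta=\phi\cdot\Big(\bigwedge d\log z_j\Big)^{\otimes m},\qquad\phi\in E.$$
Regard $\phi$ as a rational function on $(\mathbf P^1)^{2n}$, with coordinates $z_j$. Let $\nu$ be the valuation of a prime divisor of this variety.

If the divisor is $z_j=0$ or $z_j=\infty$, then $\nu(\phi)=\ell_\nu(\eta)\ge0$.

For any other divisor, $\nu(z_j)=0$ for all $j$, and $\nu(\phi)=\ell_\nu(\eta)-m$. Suppose that this is negative. By 5.5(a), some extension $\tilde\nu$ is monomial in $(u,b)$. The elements of $\mathcal S$ are admissible in $(u,b)$, so
$$\tilde\nu(f+f')=\min(\tilde\nu(f),\tilde\nu(f'))\qquad(f,f'\in\mathcal S).$$
Since the $z_j$ generate $\mathcal S$, the valuation $\tilde\nu$ vanishes on $\mathcal S$. In particular it vanishes on $b_i$ and on
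$$\frac{r_i^2}{b_ic_i}=\frac{u_i^2}{1+2u_i}.$$
This forces $\tilde\nu(u_i)=0$. A monomial valuation vanishing on all $u_i$ and $b_i$ is trivial, which is absurd.

Thus $\phi$ has no poles, and so it is constant. It follows that $\dim\mathcal V_m\le1$ for every $m$. This contradicts 5.1(a) and 5.3(a). Theorem D is proved.
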